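\documentstyle[aps]{revtex}
\begin{document}

\begin{center}
{\Large\bf Nonleptonic charmless $B$ decays:\\
penguin annihilation vs quark fragmentation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The large direct CP asymmetry of $B_d^0\to\pi^+\pi^-$ predicted in perturbative QCD originates from factorizable penguin annihilation, that is, from the pion scalar form factor $F_S$ at $s=M_B^2$. We derive an upper bound on this form factor which requires neither meson wave functions nor an end-point regulator. An exact positivity inequality relates $|F_S|^2$ to moments of an inclusive dipion mass spectrum, which we calculate at next-to-leading order in terms of measured fragmentation functions. At leading power we find $|F_S(M_B^2)|\le 0.31$ GeV. Whatever its phase, factorizable annihilation then contributes at most 0.16 to an asymmetry measured to be $0.31\pm0.03$. It could supply the whole asymmetry only if uncalculated corrections raised the third moment by a factor of 3.6 and the fourth by a factor of 13.
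\end{abstract}

\section{INTRODUCTION}

A direct CP asymmetry constrains weak dynamics only when the origin of the accompanying strong phase is understood. For charmless $B$ meson decays this origin is still disputed. Keum and Li \cite{KL} compared the perturbative QCD (PQCD) approach \cite{KLS} with naive factorization and with the Beneke-Buchalla-Neubert-Sachrajda (BBNS) approach \cite{BBNS,BBNS2}. They found a nearly imaginary annihilation amplitude, about 8\% of the tree amplitude, and proposed the resulting large asymmetry in $B_d^0\to\pi^+\pi^-$ as a test. A large asymmetry has since been observed. In this paper we ask whether QCD allows the annihilation amplitude to be large enough to have produced it.

The relevant part of the effective Hamiltonian is
\begin{eqnarray}
H_{\rm eff}&\supset&-\frac{G_F}{\sqrt2}V_t\,(C_5O_5+C_6O_6)\;,\qquad V_q=V_{qd}^*V_{qb}\;,\nonumber\\
O_5&=&(\bar d_ib_i)_{V-A}\sum_q(\bar q_jq_j)_{V+A}\;,\qquad
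O_6=(\bar d_ib_j)_{V-A}\sum_q(\bar q_jq_i)_{V+A}\;.
\end{eqnarray}
A Fierz transformation turns the $q=d$ term of $O_6$ into $-2[\bar d(1-\gamma_5)b][\bar d(1+\gamma_5)d]$. In factorizable annihilation the first bilinear destroys the $B$ meson and the second creates both pions. We write the $\bar B_d^0\to\pi^+\pi^-$ amplitude as $(G_F/\sqrt2)(V_uT-V_tP)$. The factorizable annihilation part $P_a$ of $P$ then has the magnitude
\begin{equation}
|P_a|=2|a_6|\,\frac{f_BM_B^2}{m_b}\,|F_S(M_B^2)|\;,\qquad
F_S(s)=\langle\pi^+\pi^-|\bar dd|0\rangle\;,
\label{pa}
\end{equation}
with $a_6=C_6+C_5/3$. Factorizable annihilation through vector currents vanishes by current conservation. Equation (\ref{pa}) includes all interactions within the final state, hard or soft. Its lowest-order approximation is the dominant source of the strong phase in \cite{KL}.

In the PQCD approach $F_S$ is computed from twist-2 and twist-3 pion wave functions, with parton transverse momenta regulating the end points. The calculation has reached next-to-leading order (NLO) \cite{CZX}, and annihilation remains a principal source of strong phases in recent PQCD analyses \cite{Chai}.

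In the BBNS approach the same convolution diverges and is replaced by a complex parameter \cite{BBNS2}. A zero-bin subtraction makes it real \cite{ALRS}, while retaining a small scale in the propagators makes it complex again \cite{CLM}. There has been progress on the leading-twist nonfactorizable terms \cite{LSWW}, but the end-point problem persists \cite{BM}, and annihilation amplitudes are commonly fitted to $B$ decay data \cite{Fang}. Such fits do not separate $P_a$ from the penguin amplitude with the same flavor structure.

The work closest to ours is that of Khodjamirian, Mannel, Melcher and Meli\'c \cite{KMMM}. They used Eq.~(\ref{pa}) and estimated $F_S$ from a light-cone sum rule, finding a small effect on the decay. Their estimate concerns the soft term of order $\alpha_s^0$ and relies on a duality ansatz for the pion. It does not limit the gluon-exchange terms from which PQCD obtains its phase.

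We shall bound the complete form factor instead of calculating a part of it. Bounding an exclusive amplitude by a positive inclusive sum is a familiar idea in semileptonic decays \cite{BSUV,BR}, and the qualitative connection between form factors and the end points of inclusive spectra is older \cite{DYW}. Moments of a two-hadron invariant mass have been studied for $e^+e^-$ annihilation by Sterman and Vogelsang \cite{SV}. What appears to be new here is the use of such moments, projected onto isospin zero, to bound a timelike form factor at fixed $s$, and the resulting limit on the CP asymmetry.

The exact inequality is derived in Sec.~II, and its inclusive side is calculated in Sec.~III. Section IV gives the numerical bound, its uncertainties and a test on the electromagnetic form factor. The CP asymmetry is treated in Sec.~V, and the results are collected in Sec.~VI. Isospin symmetry is assumed throughout.

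\section{POSITIVITY CONSTRAINT}

Consider the isoscalar density $J=\bar uu+\bar dd$. The isovector density $\bar uu-\bar dd$ has odd $G$ parity and cannot create two pions. Hence, with Cartesian isospin indices and up to a phase convention,
\begin{equation}
\langle\pi^a\pi^b|J|0\rangle=2F_S(s)\,\delta^{ab}\;.
\label{ff}
\end{equation}
Let $J$ inject the momentum $q$, with $q^2=s$. We define
\begin{eqnarray}
A_X^{ab}&=&\langle\pi^a(p_1)\pi^b(p_2)X,{\rm out}|J(0)|0\rangle\;,\nonumber\\
R^{ab,cd}(p_1,p_2)&=&\sum_X(2\pi)^4\delta^4(q-p_1-p_2-p_X)\,A_X^{ab}A_X^{cd*}\;,
\label{rdef}
\end{eqnarray}
where $X$ runs over a complete set of states, the vacuum included. The moments of the isospin-zero pair spectrum are
\begin{equation}
W_n=\frac12\int\prod_{i=1}^2\frac{d^3p_i}{(2\pi)^32E_i}\;\tau^n\;\frac13\sum_{a,c}R^{aa,cc}\;,\qquad
\tau=\frac{(p_1+p_2)^2}{s}\;.
\label{wn}
\end{equation}

Each state $X$ enters Eq.~(\ref{wn}) through $\frac13|\sum_aA_X^{aa}|^2$, which is nonnegative. For $X$ equal to the vacuum we have $\tau=1$, and Eq.~(\ref{ff}) gives $\frac13|\sum_aA^{aa}|^2=12|F_S|^2$. The two-body phase space is $v/(8\pi)$, with $v=\sqrt{1-4M_\pi^2/s}$. Dropping all other states, we obtain $W_n\ge3v|F_S|^2/(4\pi)$. We normalize to the lowest-order total rate for two flavors and three colors, $W_{\rm Born}=2\cdot3\cdot2s/(8\pi)=3s/(2\pi)$. The result is
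\begin{equation}
v\,|F_S(s)|^2\le2s\,\frac{W_n}{W_{\rm Born}}\;,
\label{exact}
\end{equation}
which holds exactly for every $n\ge0$ and every $s$ above threshold.

Though Eq.~(\ref{wn}) contains interference between charge states, it can be expressed through ordinary pair yields. Since $J$ is an isoscalar and the sum over $X$ is complete, $R$ is an invariant tensor,
\begin{equation}
R^{ab,cd}=r_1\delta^{ab}\delta^{cd}+r_2\delta^{ac}\delta^{bd}+r_3\delta^{ad}\delta^{bc}\;.
\end{equation}
The isospin-zero projection is $3r_1+r_2+r_3$. The $\pi^0\pi^0$ density is $r_1+r_2+r_3$. The $\pi^+\pi^+$ density is $r_2+r_3$, because the isospin vector $(1,i,0)/\sqrt2$ has zero square. Therefore,
\begin{equation}
\frac{W_n}{W_{\rm Born}}=3N_n^{\pi^0\pi^0}-2N_n^{\pi^+\pi^+}\;,
\label{iso}
\end{equation}
where $N_n^{hh}$ is the rate weighted by the sum of $\tau^n$ over unordered $hh$ pairs, divided by $W_{\rm Born}$.

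The weight $\tau^n$ leaves the exclusive state untouched and suppresses the rest of the spectrum. Because two pions are tagged, the right-hand side of Eq.~(\ref{exact}) is quadratic in small fragmentation moments. A useful bound is then reached at low $n$, where the moment is not dominated by the end-point region.

\section{INCLUSIVE MOMENTS}

We now use one standard result, collinear factorization for hadron production by a color-singlet source \cite{EGMPR,SV}. At leading power, two noncollinear hadrons carry fractions $z_i$ and $z_j$ of the momenta of two distinct partons, distributed according to the universal $\overline{\rm MS}$ fragmentation functions $D_i^h(z,\mu)$. Then $\tau=z_iz_jy_{ij}$, with $y_{ij}=2k_i\cdot k_j/s$ for parton momenta $k_i$, and
\begin{equation}
N_n^{hh}=\sum_{i<j}\langle y_{ij}^n\rangle\,d_i^h\,d_j^h\;,\qquad
d_i^h=\int_0^1dz\,z^nD_i^h(z,\mu)\;.
\label{fac}
\end{equation}
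Here $\langle y_{ij}^n\rangle$ is the weighted partonic rate, divided by $W_{\rm Born}$, with collinear poles subtracted. The back-to-back region is integrated over with a smooth weight, so no transverse-momentum distributions are needed. Pairs of hadronic invariant mass and pairs containing a soft pion carry the weights $(\Lambda^2/s)^n$ and $(\Lambda/\sqrt s)^n$, respectively, $\Lambda$ being a hadronic scale. We shall apply Eq.~(\ref{fac}) for $n\ge2$.

We calculate the coefficients for massless quarks in $4-2\epsilon$ dimensions, with $\mu^2=s$ and $a_s=\alpha_sC_F/(2\pi)$. The labels 1, 2 and 3 refer to the quark, antiquark and gluon. The real and virtual corrections for a scalar source are known from Higgs boson decay \cite{BL}:
\begin{eqnarray}
dw_R&=&a_s\frac{(4\pi)^\epsilon}{\Gamma(1-\epsilon)}\,
\frac{1+y_{12}^2-\epsilon(1-y_{12})^2}{y_{13}y_{23}}\,
\frac{dy_{13}\,dy_{23}}{(y_{12}y_{13}y_{23})^\epsilon}\;,
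\label{real}\\
w_V&=&a_sN_\epsilon\left(-\frac2{\epsilon^2}-\frac3\epsilon-2+\frac{2\pi^2}3\right),\qquad
N_\epsilon=(4\pi)^\epsilon\frac{\Gamma(1-\epsilon)}{\Gamma(1-2\epsilon)}\;,
\label{virt}
\end{eqnarray}
with $y_{12}+y_{13}+y_{23}=1$. The term $-3/\epsilon$ comes from the $\overline{\rm MS}$ renormalization of $J$.

For the quark-antiquark pair we set $y_{12}=y$, $y_{13}=(1-y)u$ and $y_{23}=(1-y)(1-u)$. The $u$ integral is $B(-\epsilon,-\epsilon)$, so that
\begin{equation}
\frac{dw_R}{dy}=-\frac{2a_sN_\epsilon}{\epsilon}\,y^{-\epsilon}(1-y)^{-1-2\epsilon}\left[1+y^2-\epsilon(1-y)^2\right].
\end{equation}
We insert the expansion
\begin{equation}
(1-y)^{-1-2\epsilon}=-\frac{\delta(1-y)}{2\epsilon}+\frac1{(1-y)_+}-2\epsilon\left[\frac{\ln(1-y)}{1-y}\right]_++O(\epsilon^2)
\end{equation}
and add $w_V\delta(1-y)$. The double poles cancel. The remaining pole,
\begin{equation}
-\frac{2a_s}{\epsilon}\left[\frac{1+y^2}{(1-y)_+}+\frac32\delta(1-y)\right],
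\end{equation}
is absorbed into the two fragmentation functions. The finite part is $a_s$ times
\begin{equation}
c(y)=\left(\frac{2\pi^2}3-2\right)\delta(1-y)+4(1+y^2)\left[\frac{\ln(1-y)}{1-y}\right]_++2\frac{1+y^2}{1-y}\ln y+2(1-y)\;.
\end{equation}
With $S_k(m)=\sum_{j=1}^mj^{-k}$, the required integrals are
\begin{equation}
\int_0^1dy\,y^m\left[\frac{\ln(1-y)}{1-y}\right]_+=\frac{S_1^2(m)+S_2(m)}2\;,\qquad
\int_0^1dy\,\frac{y^m\ln y}{1-y}=S_2(m)-\frac{\pi^2}6\;.
\end{equation}
The $\pi^2$ terms cancel, and $\langle y_{12}^n\rangle=1+a_sc_n$ with
\begin{equation}
c_n=2\left[S_1^2(n)+S_1^2(n+2)\right]+4\left[S_2(n)+S_2(n+2)\right]-2+\frac2{(n+1)(n+2)}\;.
\label{cn}
\end{equation}

For the quark-gluon pair we set $y_{13}=y$, $y_{23}=(1-y)u$ and $y_{12}=(1-y)(1-u)$. The weight $y^n$ removes the singularity at $y=0$. The $u$ integral is
\begin{eqnarray}
&&\int_0^1du\,u^{-1-\epsilon}(1-u)^{-\epsilon}\left\{1+(1-y)^2(1-u)^2-\epsilon[y+(1-y)u]^2\right\}\nonumber\\
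&&\qquad=-\frac{1+(1-y)^2}\epsilon-\frac32(1-y)^2+y^2+O(\epsilon)\;,
\end{eqnarray}
and it multiplies $y^{-1-\epsilon}(1-y)^{-2\epsilon}$. The pole is the $\bar q\to g$ splitting function and is absorbed into $D_{\bar q}^h$. The finite part is $a_s$ times
\begin{equation}
g(y)=\frac{1+(1-y)^2}y\ln\left[y(1-y)^2\right]-\frac{3(1-y)^2}{2y}+y\;.
\end{equation}
It follows that $\langle y_{13}^n\rangle=\langle y_{23}^n\rangle=a_sg_n$, where
\begin{equation}
g_n=2h_n-2h_{n+1}+h_{n+2}+\frac1{n+2}-\frac3{n(n+1)(n+2)}\;,\qquad
h_m=-\frac1{m^2}-\frac{2S_1(m)}m\;.
\label{gn}
\end{equation}
Since $h_m$ increases with $m$ and $h_m<-1/m$, every $g_n$ is negative.

These expressions pass two checks. For $n=0$, Eq.~(\ref{cn}) gives $c_0=17/2$, which reproduces the known correction $17\alpha_s/(3\pi)$ to the total scalar rate. For $n=1$, the identity $y_{12}+y_{13}+y_{23}=1$ requires $c_1+2g_1=c_0$, and we find $c_1=33/2$ and $g_1=-4$.

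We next define $d_\pm=d_u^{\pi^+}\pm d_{\bar u}^{\pi^+}$ and $d_g=d_g^{\pi^+}$. By isospin and charge conjugation, each of $u$, $d$, $\bar u$ and $\bar d$ has the $\pi^0$ moment $d_+/2$, and the gluon moment is the same for all three pions. Equation (\ref{fac}) becomes
\begin{eqnarray}
N_n^{\pi^0\pi^0}&=&\frac14(1+a_sc_n)\,d_+^2+a_sg_nd_+d_g\;,\nonumber\\
N_n^{\pi^+\pi^+}&=&\frac14(1+a_sc_n)(d_+^2-d_-^2)+a_sg_nd_+d_g\;,
\end{eqnarray}
and Eq.~(\ref{iso}) gives
\begin{equation}
\frac{W_n}{W_{\rm Born}}=\frac14(1+a_sc_n)(d_+^2+2d_-^2)+a_sg_nd_+d_g\;,
\end{equation}
up to $O(\alpha_s^2)$ terms and power corrections. The last term is negative and may be dropped from an upper bound. Equation (\ref{exact}) then yields our main result,
\begin{equation}
|F_S(s)|^2\le\kappa_nF_n^2\;,\qquad F_n^2=\frac s2\,(1+a_sc_n)\,(d_+^2+2d_-^2)\;.
\label{main}
\end{equation}
The factor $\kappa_n\equiv2sW_n/(vW_{\rm Born}F_n^2)$ keeps the inequality exact by collecting everything that has not been calculated. At NLO and leading power, $\kappa_n\le1$. We shall display it in the results below.

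The argument extends to any flavor-changing scalar or pseudoscalar density which creates $q\bar q'$, and to any two distinct mesons $M_1$ and $M_2$. One omits the isospin projection and compares the exclusive rate $v|F_{M_1M_2}|^2/(8\pi)$ with the Born rate $3s/(4\pi)$. To the same accuracy,
\begin{equation}
v|F_{M_1M_2}|^2\le6s\,(1+a_sc_n)\left(d_q^{M_1}d_{\bar q'}^{M_2}+d_q^{M_2}d_{\bar q'}^{M_1}\right),
\label{gen}
\end{equation}
with $v$ the corresponding phase-space factor. This covers factorizable annihilation in $B\to K\pi$ and $B\to K^*\pi$. The numerical discussion below is restricted to pions.

\section{ANNIHILATION CONTRIBUTIONS}

We employ two independent NLO fits of fragmentation functions. The DSS fit \cite{DSS} includes Belle, BaBar and charge-separated deep-inelastic data. The HKNS fit \cite{HKNS} uses earlier $e^+e^-$ data. At $\mu=1$ GeV both have the form $D\propto z^\alpha(1-z)^\beta[1+\gamma(1-z)^\delta]$, so that
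\begin{equation}
d=N\,\frac{B(\alpha+n+1,\beta+1)+\gamma B(\alpha+n+1,\beta+\delta+1)}
{B(\alpha+2,\beta+1)+\gamma B(\alpha+2,\beta+\delta+1)}\;.
\end{equation}
The parameters are reproduced in Table I.

The moments are evolved with one-loop kernels in the variable $\xi=\int d\ln\mu^2\,\alpha_s/(2\pi)$:
\begin{eqnarray}
&&\frac{\partial d_-}{\partial\xi}=-\gamma_nd_-\;,\qquad
\frac{\partial d_+}{\partial\xi}=-\gamma_nd_++2b_nd_g\;,\nonumber\\
&&\gamma_n=C_F\left[2S_1(n+1)-\frac32-\frac1{(n+1)(n+2)}\right],\qquad
b_n=C_F\frac{n^2+3n+4}{n(n+1)(n+2)}\;.
\end{eqnarray}
For $n=2,3,4$ the gluon moment can grow only if the sum of all quark and antiquark moments exceeds $40d_g$, which is far from the case in either fit. Freezing $d_g$ at its initial value therefore overestimates $d_+$:
\begin{equation}
d_-(\xi)=e^{-\gamma_n\xi}d_-(0)\;,\qquad
d_+(\xi)\le e^{-\gamma_n\xi}d_+(0)+\frac{2b_n}{\gamma_n}\left(1-e^{-\gamma_n\xi}\right)d_g(0)\;.
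\label{evol}
\end{equation}

Between 1 GeV and $M_B=5.28$ GeV the coupling falls from about 0.49 to 0.215, and we take $\xi=0.16$. For $n=2,3,4$, respectively,
\begin{eqnarray}
e^{-\gamma_n\xi}&=&0.641,\;0.572,\;0.524\;,\nonumber\\
(2b_n/\gamma_n)(1-e^{-\gamma_n\xi})&=&0.201,\;0.120,\;0.084\;,\nonumber\\
c_n&=&22.04,\;26.55,\;30.41\;,\nonumber\\
1+a_sc_n&=&2.01,\;2.21,\;2.39\;.
\end{eqnarray}
The resulting $F_n$ are listed in Table II. Taking the weaker of the two fits, we have
\begin{equation}
|F_S(M_B^2)|\le0.31\sqrt{\kappa_3}\ {\rm GeV}\;,\qquad
|F_S(M_B^2)|\le0.17\sqrt{\kappa_4}\ {\rm GeV}\;.
\label{num}
\end{equation}
For comparison, bounding the $\pi\pi$ rate by the total scalar rate gives only $|F_S|\le[2s(1+a_sc_0)]^{1/2}=8.8$ GeV.

We have no rigorous upper limit on $\kappa_n$ at the physical $B$ meson mass. Its size can be assessed as follows.
\begin{enumerate}
\item
For $n=3$ and 4 the two fits agree on $d_+$ to within 5\%. They differ mainly in $d_-$, which $e^+e^-$ data do not determine directly. If all charge information is discarded by using $|d_-|\le d_+$, the numbers in Eq.~(\ref{num}) become 0.39 and 0.20 GeV. Two-loop kernels would change the exponents $\gamma_n\xi\approx0.6$ by a relative amount of order $\alpha_s/\pi$.

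\item
The NLO correction is large, as in the Drell-Yan process. Replacing $1+a_sc_n$ by $\exp(a_sc_n)$, as an estimate of higher orders, gives $\kappa_3=1.5$ and $\kappa_4=1.7$.

\item
The unobserved system has the squared mass $(1-z_1)(1-z_2)s$ at lowest order, so power corrections are expected to grow like $n^2\Lambda^2/s$. For $n=3$ the weighted mean of $z$ is about 0.5, and this squared mass is about 7 GeV$^2$, twice that of the $\tau$ lepton. We therefore adopt $n=3$ as the default.
\end{enumerate}

The method can also be tested on the electromagnetic form factor $F_\pi$, which has been measured. For a vector current the constant $-2$ in Eq.~(\ref{virt}) becomes $-8$, and the numerator in Eq.~(\ref{real}) is reduced by $2y_{13}y_{23}$. Hence,
\begin{equation}
c_n^V=c_n-6-\frac{2}{(n+1)(n+2)}\;.
\end{equation}
In units of the muon-pair cross section, the isovector Born rate is $3/2$ and the exclusive rate is $v^3|F_\pi|^2/4$. The lowest-order $\pi^+\pi^-$ moment is $(d_+^2+d_-^2)/2$. The exclusive pair is antisymmetric in charge. Projecting onto this state halves the inclusive moment at leading power, since the interference term would require a fragmentation matrix element that changes the charge by two units. The analog of Eq.~(\ref{main}) is thus
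\begin{equation}
v^3|F_\pi|^2\le\frac32(1+a_sc_n^V)(d_+^2+d_-^2)\;.
\label{vec}
\end{equation}

CLEO measured $|F_\pi|=0.075\pm0.008\pm0.005$ at $s=13.48$ GeV$^2$ \cite{CLEO}, where $\xi=0.133$ and $\alpha_s=0.245$. For $n=3$, corresponding to $n^2/s=0.67$ GeV$^{-2}$, Eq.~(\ref{vec}) gives $|F_\pi|\le0.081$ (DSS) and 0.093 (HKNS). The bound holds and is nearly saturated. For $n=4$, corresponding to $n^2/s=1.19$ GeV$^{-2}$, it gives 0.046 and 0.050, and the measured rate exceeds the leading-power bound by a factor of about 2.5. The expansion thus fails when $n^2/s$ is about 1 GeV$^{-2}$, and we do not go beyond $n=4$. At $s=M_B^2$, the choices $n=3$ and 4 correspond to $n^2/s=0.32$ and 0.57 GeV$^{-2}$, both below the value at which the test is passed.

\section{CP ASYMMETRIES}

The bound on $F_S$ can be converted into a bound on the asymmetry without calculating any other hadronic amplitude. Let $t=|V_u|T$ and $p=|V_t|P$, and let $\phi_2=\pi-\phi_1-\phi_3$ be the usual unitarity angle. After removing $G_F/\sqrt2$ and absorbing the mixing phase, the $\bar B_d^0$ and $B_d^0$ amplitudes are
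\begin{equation}
\bar A=te^{i\phi_2}+p\;,\qquad A=te^{-i\phi_2}+p\;.
\end{equation}
The observables are given by
\begin{equation}
{\cal N}=\frac{|\bar A|^2+|A|^2}2=\frac{32\pi M_B\,{\rm Br}}{G_F^2\tau_B}\;,\qquad
A_{CP}=\frac{|\bar A|^2-|A|^2}{2{\cal N}}\;,\qquad
\bar AA^*={\cal N}(\Delta+iS_{\pi\pi})\;,
\end{equation}
which imply $\Delta^2=1-A_{CP}^2-S_{\pi\pi}^2$. Evaluating $|\bar A|^2-|A|^2$ and $|\bar A-A|^2$, we get
\begin{equation}
A_{CP}=\frac{2\sin\phi_2\,{\rm Im}(pt^*)}{\cal N}\;,\qquad
4|t|^2\sin^2\phi_2=2{\cal N}(1-\Delta)\;.
\label{ch}
\end{equation}
Relations of this kind were given by Charles \cite{Ch}.

The numerator of $A_{CP}$ is linear in $p$. We define the annihilation contribution $A_{CP}^a$ by replacing $p$ with $|V_t|P_a$ in it, keeping the physical $t$ and ${\cal N}$. The second relation in Eq.~(\ref{ch}) then eliminates both $|t|$ and $\phi_2$:
\begin{equation}
|A_{CP}^a|\le|V_t||P_a|\left[\frac{2\left(1+\sqrt{1-A_{CP}^2-S_{\pi\pi}^2}\right)}{\cal N}\right]^{1/2}.
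\label{acp}
\end{equation}
This inequality holds for any strong phase. It involves neither $|V_{ub}|$ nor the $B\to\pi$ form factor.

We use ${\rm Br}=5.15\times10^{-6}$, $A_{CP}=0.31\pm0.03$, $S_{\pi\pi}=-0.67\pm0.03$, $\tau_B=1.517$ ps, $|V_t|=8.6\times10^{-3}$, $f_B=0.190$ GeV and $m_b=4.18$ GeV \cite{data}. The NLO coefficients $C_5=0.009$ and $C_6=-0.042$ at $\mu=m_b$ \cite{BBNS2} give $a_6=-0.039$. The electroweak penguin correction to $a_6$ is below 1\%. Since $m_q(\mu)F_S(\mu)$ is scale independent, $|F_S|$ is slightly smaller at $\mu=m_b$ than at $\mu=M_B$, and Eq.~(\ref{num}) still applies. We find $\sqrt{\cal N}=2.95\times10^{-3}$ GeV$^3$, $|\Delta|=0.67$ and
\begin{equation}
|P_a|=0.099\ {\rm GeV}^2\,|F_S|\;,\qquad
|A_{CP}^a|\le0.53\ {\rm GeV}^{-1}|F_S|\;.
\label{conv}
\end{equation}
With the weaker fit in Table II, the limits are
\begin{equation}
|A_{CP}^a|\le0.16\sqrt{\kappa_3}\;,\qquad|A_{CP}^a|\le0.09\sqrt{\kappa_4}\;.
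\label{final}
\end{equation}
We draw the following consequences.
\begin{enumerate}
\item
To produce the central value of the asymmetry alone, factorizable annihilation needs $|F_S|\ge0.59$ GeV even with the most favorable phase. This requires both $\kappa_3\ge3.6$ and $\kappa_4\ge13$. A single exclusive state would have to exceed the entire calculated inclusive moment by these factors. In the electromagnetic test the corresponding ratio is below one, at a larger value of $n^2/s$.

\item
The conclusion survives sizable corrections. Combining the higher-order factor 1.7 with a further factor 2.5 for power corrections gives $\kappa_4=4.3$ and $|A_{CP}^a|\le0.18$.

\item
For $\phi_2$ near $90^\circ$, tree dominance selects $\Delta<0$. Equation (\ref{ch}) with $|V_u|=3.6\times10^{-3}$ then gives $|T|\ge0.75$ GeV$^3$, so that
\begin{equation}
|P_a/T|\le0.041\sqrt{\kappa_3}\;,\qquad|P_a/T|\le0.022\sqrt{\kappa_4}\;.
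\end{equation}
The amplitudes in \cite{KL} correspond to $|P_a/T|=|-1.42+5.91i|/|71.87+3.20i|=0.084$. This is twice the default limit.

\item
The separation of $P_a$ from the rest of the amplitude depends on the renormalization scale, through $a_6(\mu)/m_q^2(\mu)$. At $\mu=m_b/2$ one has $a_6=-0.062$ \cite{BBNS2}, but the squared running mass is larger by about 1.37. The limits rise by less than 20\%. Most of the growth of $a_6$ toward the low scales used in PQCD is thus compensated by the running of the two quark densities.
\end{enumerate}

\section{SUMMARY}

Our results and their status are the following.
\begin{enumerate}
\item
The pion scalar form factor, and with it the factorizable annihilation amplitude in $B_d^0\to\pi^+\pi^-$, obeys the inequality (\ref{exact}). Its contribution to the direct CP asymmetry obeys the inequality (\ref{acp}). Both are exact in the isospin limit.

\item
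Collinear factorization gives the closed NLO expression in Eqs.~(\ref{cn}) and (\ref{main}), whose only hadronic inputs are two measured fragmentation moments. The bound applies to any treatment of the exclusive end-point singularities. Equation (\ref{gen}) extends it to other final states.

\item
At NLO and leading power, the third moment gives $|F_S(M_B^2)|\le0.31$ GeV and $|A_{CP}^a|\le0.16$. Higher-order and power corrections have been estimated and tested on $F_\pi$, but not bounded rigorously. The numerical conclusions are conditional on them, as specified in Eq.~(\ref{final}).

\item
To this accuracy, factorizable annihilation accounts for at most about half of the observed asymmetry. The large measured value therefore does not confirm the mechanism from which it was predicted in \cite{KL}. The remainder must come from amplitudes that our bound does not constrain, such as nonfactorizable annihilation, charming penguins \cite{CFMS} or rescattering after emission \cite{HNWW}.
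\end{enumerate}

\begin{table}
\caption{Parameters of the NLO $\pi^+$ fragmentation functions at $\mu=1$ GeV.}
\begin{tabular}{ccccccc}
Fit & Parton & $N$ & $\alpha$ & $\beta$ & $\gamma$ & $\delta$\\
\tableline
DSS & $u+\bar u$ & 0.4465 & $-0.455$ & 0.912 & 8.00 & 4.14\\
 & $\bar u$ & 0.127 & 0.997 & 2.884 & 31.48 & 7.70\\
 & $g$ & 0.216 & 1.542 & 4.066 & 86.34 & 19.32\\
\tableline
HKNS & $u$ & 0.401 & $-0.963$ & 1.370 & 0 & \\
 & $\bar u$ & 0.094 & 0.718 & 6.266 & 0 & \\
 & $g$ & 0.238 & 1.943 & 8.0 & 0 & \\
\end{tabular}
\end{table}

\begin{table}
\caption{Fragmentation moments, the limit $F_n$ on $|F_S(M_B^2)|$, and the limit on $|A_{CP}^a|$, both for $\kappa_n=1$. The entry $d_+(M_B)$ is the upper value in Eq.~(\protect\ref{evol}). The last column is the smallest $\kappa_n$ compatible with $A_{CP}^a=0.31$.}
\begin{tabular}{cc|ccc|cc|ccc}
Fit & $n$ & $d_+$(1 GeV) & $d_-$(1 GeV) & $d_g$(1 GeV) & $d_+(M_B)$ & $d_-(M_B)$ & $F_n$ (GeV) & $|A_{CP}^a|_{\rm max}$ & $\kappa_n$ needed\\
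\tableline
DSS & 2 & 0.1339 & 0.0607 & 0.0662 & 0.0992 & 0.0389 & 0.600 & 0.32 & 1.0\\
 & 3 & 0.0614 & 0.0326 & 0.0281 & 0.0385 & 0.0187 & 0.259 & 0.14 & 5.2\\
 & 4 & 0.0353 & 0.0214 & 0.0141 & 0.0197 & 0.0112 & 0.146 & 0.08 & 16\\
\tableline
HKNS & 2 & 0.1476 & 0.0965 & 0.0725 & 0.1092 & 0.0619 & 0.740 & 0.39 & 0.6\\
 & 3 & 0.0651 & 0.0478 & 0.0257 & 0.0403 & 0.0273 & 0.310 & 0.16 & 3.6\\
 & 4 & 0.0351 & 0.0283 & 0.0102 & 0.0192 & 0.0148 & 0.164 & 0.09 & 13\\
\end{tabular}
\end{table}

\end{document}
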